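\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\grG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\rest}{{\restriction}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\si}{$\sigma$\nobreakdash-}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ssmz}{\ensuremath{\boldsymbol{\mathsf{Smz}}^\sharp}}
\newcommand{\MM}{\mathcal M}
\newcommand{\mc}[1]{\mathcal{#1}}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}
\newcommand{\Implies}{\ensuremath{\Rightarrow}}

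\begin{document}
\title[Meager-additive sets and sharp measure zero]
{Meager-additive sets and sharp measure zero: a short proof for all Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zindulka proved that in a Polish group with an invariant metric every
meager-additive set has sharp measure zero, and that the converse is true
in locally compact Polish groups.

We give short, self-contained proofs of both implications. They use neither
an invariant metric nor local compactness: a subset of an arbitrary Polish
group is meager-additive if and only if it has sharp measure zero in a
complete compatible metric. This answers three questions of Zindulka.
\end{abstract}
\maketitle

\section{Introduction}

Following Borel~\cite{Borel}, a metric space is said to have \emph{strong
measure zero} if it can be covered by a sequence of sets whose diameters obey
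any positive bounds $\eps_0,\eps_1,\dots$ prescribed in advance.
Galvin, Mycielski and Solovay~\cite{GMS} showed that a set $X\subs\Rset$ has
this property exactly when no sum $M+X$ with $M$ meager fills the line.

If these sums are required to be meager, a stronger property results.
A subset $X$ of a Polish group $\grG$ is \emph{meager-additive}, or
\emph{$\MM$-additive}, if $MX$ is meager whenever $M\subs\grG$ is.
It is \emph{sharply $\MM$-additive} if each meager $M$ has a meager product
$ML$ with some \si compact $L\supseteq X$.
Starting from Shelah's combinatorial description~\cite{Shelah} of the
$\MM$-additive subsets of $2^\omega$, Zindulka~\cite{Zprism} identified their
metric counterpart, \emph{sharp measure zero} or \ssmz{}
(see Definition~\ref{def}). He then carried the result over to groups.

\begin{thmn}[{Zindulka~\cite[Theorems 1.1--1.4]{Z}}]
Let $X$ be a subset of a Polish group $\grG$.
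\begin{enumerate}[\rm(a)]
\item If $X$ is sharply $\MM$-additive, it is \ssmz{} in each
right-invariant metric.
\item For locally compact $\grG$, sharp $\MM$-additivity and \ssmz{} coincide.
\item If $\grG$ has a two-sided invariant metric and $X$ is $\MM$-additive,
then $X$ is \ssmz{} in every metric.
\end{enumerate}
Hence all three properties coincide in locally compact Polish groups with a
two-sided invariant metric.
\end{thmn}

The equivalence is stated under the same hypotheses in the
survey~\cite[Section~7]{HZin} and in the recent paper~\cite{Znull}, and we
know of no proof other than that of~\cite{Z}. The hard part is~(c).
Its proof builds a system of grids in $\grG$, derives from them a cofinal family
of meager sets, analyzes inclusions between these sets by estimating infinite
series in $\grG$, and reaches \ssmz{} through upper Hausdorff measures.

We give a direct argument that needs none of this apparatus and proves more.

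\begin{thm}\label{main}
For a subset $X$ of any Polish group $\grG$ the following are equivalent:
\begin{enum}
\item $X$ is $\MM$-additive,
\item $X$ is sharply $\MM$-additive,
\item $X$ is \ssmz{} in every metric on $\grG$,
\item $X$ is \ssmz{} in some complete metric on $\grG$.
\end{enum}
If $\grG$ is locally compact, the word ``complete'' may be omitted from
\textup{(iv)}.
\end{thm}

This contains every part of Zindulka's theorem. The idea behind
(i)\Implies(iii) is that one need not describe the meager subsets of $\grG$
at all. We fix a thin Cantor set $K\subs\grG$ in advance and look only at the
trace of one meager set on $K$. A generic translation makes the trace meager
in $K$, and from then on the argument takes place in the binary tree.
The cover we get is indexed by the nodes of the tree and has the prescribed
diameters by construction.
For (iv)\Implies(ii) the point is that compactness is needed only around $X$,
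where it is automatic.

Several ingredients have earlier sources. The nowhere dense set to which we
apply $\MM$-additivity is the one in Prikry's proof of the easy half of the
Galvin--Mycielski--Solovay theorem (see~\cite[Section~3]{HZin}).
Building a point block by block, alternating between two tasks, is the
classical way to compare meager subsets of $2^\omega$
(see~\cite{BJ,Shelah}). Its closest predecessor here is
\cite[Lemma~5.6]{Z}, where a series is built by successive binary choices.
Dodging a translate of a small set by moving into one of several separated pieces
also occurs in the construction of invariant submeasures by Hru\v s\'ak and
Zapletal~\cite{HZap} (see~\cite[Lemma~2.3]{HZin}).
In the other direction we use the Lebesgue number argument from the proof of the
Galvin--Mycielski--Solovay theorem (see~\cite{GMS} and~\cite[Section~3]{Miller}),
together with the \si compact hull from~\cite[Theorem~4.3]{Z}.
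All of these steps are proved below.

\medskip

Section~\ref{sec:ssmz} contains the definition of \ssmz{} and one elementary
lemma. We pass from \ssmz{} to sharp $\MM$-additivity in
Section~\ref{sec:sharply}, and from $\MM$-additivity to \ssmz{} in
Section~\ref{sec:madd}, where the proof of Theorem~\ref{main} is completed.
Section~\ref{sec:conseq} records consequences, including answers to
Questions 8.1--8.3 of~\cite{Z}.

\medskip

A metric on a group is always compatible with its topology. Besides the Baire
category theorem and basic facts about compactness, we use only the
Birkhoff--Kakutani theorem~\cite[9.1]{Kechris}: every metrizable group has a
right-invariant metric. We write $2^n$ for the set of binary sequences of length
$n$, $2^{<\omega}$ for the set of all finite binary sequences, $\abs s$ for the
length of $s$, and $s0,s1$ for its two immediate extensions.

\section{Sharp measure zero: preliminaries}\label{sec:ssmz}

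\begin{defn}[\cite{Zprism}]\label{def}
A sequence of sets $\seq{E_n}$ is a \emph{$\gamma$-groupable cover} of $X$ if
there are intervals $I_k=[n_k,n_{k+1})$, where $0=n_0<n_1<\cdots$, such that
each $x\in X$ lies in $\bigcup_{n\in I_k}E_n$ for all but finitely many $k$.
A set $X$ in a metric space is \ssmz{} if, whatever positive numbers $\eps_n$
are given, it has such a cover with $\diam E_n\leq\eps_n$ for all $n$.
\end{defn}

Two observations about a $\gamma$-groupable cover $\seq{E_n}$ of $X$ are
immediate. First, the closed sets
\begin{equation}\label{hull}
  L_m=\bigcap_{k\geq m}\ \bigcup_{n\in I_k}\clos{E_n}
\end{equation}
increase with $m$ and cover $X$. Second, if $C_0\subs C_1\subs\cdots$ cover $X$,
then $\seq{E_n\cap C_n}$ is again a $\gamma$-groupable cover of $X$.
They yield the following known facts (cf.~\cite[2.3 and 2.4]{Z}).

\begin{lem}\label{basic}
Let $X$ be a subset of a metric space $Y$.
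\begin{enum}
\item If $Y$ is complete and $X$ has a $\gamma$-groupable cover with
$\diam E_n\to0$, then $X$ is contained in a \si compact subset of $Y$.
\item If $X$ is \ssmz{} and is contained in a \si compact subset of $Y$, then
$f(X)$ is \ssmz{} for each continuous map $f$ of $Y$ into a metric space.
In particular, $X$ is \ssmz{} in every compatible metric on $Y$.
\end{enum}
\end{lem}
\begin{proof}
(i) The sets $L_m$ are closed and totally bounded.

(ii) Cover $X$ by compact sets $C_0\subs C_1\subs\cdots$. Given $\eps_n>0$,
uniform continuity provides $\delta_n>0$ such that $f$ maps subsets of $C_n$ of
diameter at most $\delta_n$ to sets of diameter at most $\eps_n$.
If $\seq{E_n}$ is a $\gamma$-groupable cover of $X$ with
$\diam E_n\leq\delta_n$, then $\seq{f(E_n\cap C_n)}$ is the required cover
of $f(X)$.
\end{proof}

\section{Sharply $\MM$-additive sets}\label{sec:sharply}

Throughout this section $\grG$ is a Polish group with a complete metric.

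\begin{thm}\label{sharp}
Every \ssmz{} set $X\subs\grG$ is sharply $\MM$-additive.
\end{thm}

The proof iterates the following lemma.

\begin{lem}\label{lebesgue}
Let $C\subs\grG$ be nonempty and compact, $P\subs\grG$ closed and nowhere dense,
and $V\subs\grG$ nonempty and open. There are $\eps>0$ and a finite family
$\mc W$ of nonempty open subsets of $V$ such that, for each $E\subs C$ with
$\diam E\leq\eps$, some member of $\mc W$ misses $PE$.
\end{lem}
\begin{proof}
For $x\in C$ pick $z\in V\setminus Px$. As $zx^{-1}\notin P$, there are open
sets $O_x\ni x$ and $W_x$ with $z\in W_x\subs V$ and
$W_xO_x^{-1}\cap P=\emptyset$, that is, $W_x\cap PO_x=\emptyset$.
Cover $C$ by finitely many $O_x$, let $\mc W$ consist of the corresponding
$W_x$, and take $\eps$ smaller than a Lebesgue number of this cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $M$ be meager, and cover it by closed nowhere dense sets
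$P_0\subs P_1\subs\cdots$. By Lemma~\ref{basic}(i), $X$ is covered by nonempty
compact sets $C_0\subs C_1\subs\cdots$. Let $\{B_j:j\in\omega\}$ be a base of
$\grG$ consisting of nonempty open sets.

We define finite families $\mc V_n$ of nonempty open sets, starting with
$\mc V_0=\{B_0\}$. Given $\mc V_n$, apply the lemma to $C_n$, $P_n$ and each
$V\in\mc V_n$. Let $\eps_n$ be the least of the resulting numbers, and let
$\mc V_{n+1}$ be the union of the resulting families and
$\{B_0,\dots,B_{n+1}\}$.

Take a $\gamma$-groupable cover $\seq{E_n}$ of $X$ with $\diam E_n\leq\eps_n$
and with intervals $I_k=[n_k,n_{k+1})$. Replacing $E_n$ by $\clos{E_n}\cap C_n$,
we may assume that $E_n$ is a compact subset of $C_n$. Then
\begin{equation}\label{step}
  \forall n\ \forall V\in\mc V_n\ \exists W\in\mc V_{n+1}\quad
  W\subs V\setminus P_nE_n.
\end{equation}
The sets $L_m$ of~\eqref{hull} are compact, their union $L$ contains $X$, and
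$ML\subs\bigcup_mP_mL_m$. It remains to see that each $P_mL_m$ is nowhere dense.
Given $j$, let $k=\max(j,m)$. Since $n_k\geq k$, we have $B_j\in\mc V_{n_k}$.
Starting from $B_j$, apply~\eqref{step} successively for all $n\in I_k$.
The result is a nonempty open subset of $B_j$ that misses
$\bigcup_{n\in I_k}P_nE_n\supseteq P_mL_m$.
\end{proof}

\section{Meager-additive sets}\label{sec:madd}

We turn to the principal implication.

\begin{thm}\label{madd}
An $\MM$-additive subset of a Polish group $\grG$ is \ssmz{} in every metric
on $\grG$.
\end{thm}

\subsection*{Covering a translate}
All the work is in the next lemma, which assumes nothing about the invariance
or completeness of the metric.

\begin{lem}\label{key}
Let $\grG$ be a Polish group with any metric, let $X\subs\grG$ be
$\MM$-additive, and let $\seq{\eps_i}$ be a sequence of positive numbers.
Then some right translate of $X$ has a $\gamma$-groupable cover $\seq{E_i}$
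with $\diam E_i\leq\eps_i$ for all $i$.
\end{lem}
\begin{proof}
Let $\{q_n:n\in\omega\}$ be dense in $\grG$. If $\grG$ is discrete, use the
cover whose $k$-th block consists of the singletons $\{q_0\},\dots,\{q_k\}$.
So assume that $\grG$ has no isolated points. Enumerate $2^{<\omega}$ with
shorter sequences first, and use this enumeration to index the numbers $\eps_i$,
and the cover we are looking for, by $s\in2^{<\omega}$.

\smallskip\noindent\emph{The Cantor set.}
Recursively choose nonempty open sets $V_s$ such that $\clos{V_{s0}}$ and
$\clos{V_{s1}}$ are disjoint subsets of $V_s$, taking $V_s$ so small that its
diameter in a fixed complete metric is at most $2^{-\abs s}$ and, in the given
metric, $\diam(q_{\abs s}^{-1}V_s)<\eps_s$.
Then $K=\bigcap_n\bigcup_{s\in2^n}V_s$ is a homeomorphic copy of $2^\omega$
whose basic clopen sets are $K_s=K\cap V_s$.

For each $n$ choose an open neighborhood $U_n$ of $q_n$ so small that, for all
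$s\in2^n$,
\begin{gather}
  \text{the set $E_s=U_n^{-1}K_s$ has diameter at most $\eps_s$},\label{small}\\
  \text{no right translate of $U_n$ meets both $K_{s0}$ and $K_{s1}$}.\label{split}
\end{gather}
Condition~\eqref{small} can be met because $K_s$ is compact and
$\diam(q_n^{-1}K_s)<\eps_s$. Condition~\eqref{split} holds as soon as
$U_nU_n^{-1}$ misses $K_{s0}K_{s1}^{-1}$, a compact set that does not contain
the identity. We show that $\seq{E_s}$ is the desired cover.

\smallskip\noindent\emph{The translation and the intervals.}
The set $F=\grG\setminus\bigcup_nU_n$ is nowhere dense. Since $X$ is
$\MM$-additive, $FX\subs N=\bigcup_kN_k$ for some closed nowhere dense sets
$N_0\subs N_1\subs\cdots$. Let $D$ be a countable dense subset of $K$, and pick
$y$ outside the meager set $N^{-1}D$, so that $Ny\cap D=\emptyset$.
Replace $X$, $N$ and $N_k$ by $Xy$, $Ny$ and $N_ky$. We still have $FX\subs N$,
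and now each $N_k\cap K$ is nowhere dense in $K$, being closed and disjoint
from $D$. As the levels of $2^{<\omega}$ are finite, there are
$0=n_0<n_1<\cdots$ such that
\begin{equation}\label{escape}
  \text{each $s\in2^{n_k}$ has an extension $t\in2^{n_{k+1}}$ with
  $K_t\cap N_k=\emptyset$}.
\end{equation}
Put $I_k=[n_k,n_{k+1})$.

\smallskip\noindent\emph{The cover.}
Fix $x\in X$. We claim that the set
$$
  J=\{k:U_nx\cap K=\emptyset\text{ for all }n\in I_k\}
$$
is finite. Define $a\in2^\omega$ on one interval $I_k$ after another.
\begin{itemize}
\item If $k\in J$, use~\eqref{escape} to make $K_{a\rest n_{k+1}}$ miss $N_k$.
\item If $k\notin J$, use~\eqref{split} to choose the bits $a(n)$, $n\in I_k$,
one at a time so that $K_{a\rest(n+1)}$ misses $U_nx$.
\end{itemize}
Let $z$ be the point of $\bigcap_nK_{a\rest n}$. It lies in no $U_nx$.
Indeed, let $n\in I_k$. If $k\in J$, then $U_nx$ misses all of $K$, and otherwise
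we have avoided $U_nx$ explicitly. Hence $z\in Fx\subs N$, so $z\in N_k$ for all
large $k$. But $z\notin N_k$ for $k\in J$, and the claim follows.

For each $k\notin J$ there are $n\in I_k$ and $s\in2^n$ such that $U_nx$ meets
$K_s$, which means that $x\in E_s$. The sets $\{s:\abs s\in I_k\}$ are
consecutive finite intervals in our enumeration of $2^{<\omega}$, and they do not
depend on $x$. Thus $\seq{E_s}$ is a $\gamma$-groupable cover of~$X$.
\end{proof}

\subsection*{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{madd}]
Let $X$ be $\MM$-additive. Apply Lemma~\ref{key} to a complete metric and
$\eps_i=2^{-i}$. By Lemma~\ref{basic}(i) a translate of $X$, and therefore $X$
itself, is contained in a \si compact set. Next apply Lemma~\ref{key} to a
right-invariant metric. Each of the covers it provides can be translated back
without changing diameters, so $X$ is \ssmz{} in that metric.
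By Lemma~\ref{basic}(ii) it is \ssmz{} in every metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{madd} is (i)\Implies(iii) and Theorem~\ref{sharp} is
(iv)\Implies(ii), while (iii)\Implies(iv) and (ii)\Implies(i) are trivial.
A locally compact Polish group is \si compact, so by Lemma~\ref{basic}(ii) all
of its metrics give the same \ssmz{} sets.
\end{proof}

\section{Consequences}\label{sec:conseq}

\subsection*{Continuous images}
Condition (iii) of Theorem~\ref{main} does not mention the group operation, so the
family of $\MM$-additive sets is determined by the topology of $\grG$ alone.
More generally, the hypotheses on both groups in~\cite[Theorem~6.1]{Z} can be
removed.

\begin{coro}
A continuous map between Polish groups sends $\MM$-additive sets to
$\MM$-additive sets.
\end{coro}
\begin{proof}
Give both groups complete metrics. By Lemma~\ref{basic} the map preserves
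\ssmz{}, and Theorem~\ref{main} applies.
\end{proof}

Applied to $x\mapsto x^{-1}$, this shows that the side on which one multiplies is
irrelevant: $MX$ is meager for all meager $M$ if and only if $XM$ is meager for
all meager $M$.

\subsection*{Zindulka's questions}
Questions 8.1 and 8.2 of~\cite{Z} ask whether, under the Continuum Hypothesis, a
\ssmz{} set can fail to be $\MM$-additive in a Polish group with a two-sided
invariant metric, and specifically in $\Zset^\omega$. Such a metric is complete,
so Theorem~\ref{sharp} gives a negative answer in ZFC.

Question 8.3 asks whether the two-sided invariant metric can be dispensed with
in part (c) of Zindulka's theorem and in the resulting equivalence.
By Theorem~\ref{main} it can. The equivalence survives without local compactness
as well, provided that \ssmz{} refers to a complete metric. Some such proviso
is needed: by~\cite[Remark~7.2]{Z} it is consistent that a subset of
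$\Zset^\omega$ is \ssmz{} in one compatible metric and not in another.

\end{document}
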